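\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sk}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Noncompactness and type III Weyl curvature]{Noncompactness of neutral Einstein four-manifolds with type III Weyl curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is shown that, if the Weyl tensor of a compact self-dual neutral Einstein four-manifold is nilpotent everywhere, then it is not of Petrov type III at any point. Consequently, the Jacobi operators of unit vectors in a compact neutral Osserman four-manifold never have a Jordan block of size three, even if the Jordan type is allowed to vary. Secondly, no compact neutral Einstein four-manifold has a self-dual Weyl tensor of type III at every point, whatever its anti-self-dual Weyl tensor may be. Finally, every self-dual neutral Einstein metric of type III has degree of mobility at most $3$. These results extend theorems of Derdzinski, who assumed self-duality, constant Petrov type, and the existence of a parallel field of null planes.
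\end{abstract}

\maketitle

\section{Introduction}\label{intr}

Let $(M,g)$ be an oriented four-manifold with a metric of the neutral signature $(--++)$. The two halves $W^\pm$ of its Weyl tensor are endomorphisms of the rank-three bundles of self-dual and anti-self-dual $2$-forms. One says that $W^+$ is of \emph{Petrov type} III at a point if $(W^+)^3=0\ne(W^+)^2$ there. As in \cite{De11}, a \emph{type} III \emph{SDNE manifold} is a neutral Einstein four-manifold with $W^-=0$ and with $W^+$ of type III at every point. It has the \emph{Walker property} if it carries a parallel field of self-dual null planes.

Derdzinski \cite[Theorems 9.3 and 13.1]{De11} proved that a type III SDNE manifold with the Walker property is noncompact, and that its degree of mobility (the dimension of the space of germs of Killing fields at a point) is at most $3$. He left open whether the Walker property is needed for noncompactness. The present paper has three main results, none of which assumes the Walker property.

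Theorem~\ref{main} also dispenses with constancy of the Petrov type: \emph{a self-dual neutral Einstein four-manifold with nilpotent $W^+$ is noncompact as soon as it has one point of type} III. The metric is only assumed smooth, and nothing is required of the set where the type degenerates. Theorem~\ref{const} dispenses with self-duality instead: \emph{a neutral Einstein four-manifold with $W^+$ everywhere of type} III \emph{is noncompact}. Theorem~\ref{mobil} shows that \emph{the sharp bound $3$ on the degree of mobility holds for all type} III \emph{SDNE manifolds}, so that none of them is locally homogeneous.

Variable Petrov type arises naturally for Osserman metrics, whose Jacobi operators have constant eigenvalues but may change their Jordan form. Brozos-V\'azquez, Garc\'\i a-R\'\i o, Gilkey and V\'azquez-Lorenzo \cite{BGGV} studied the compact case using characteristic classes. Their argument shows that a compact type III SDNE manifold would be Ricci-flat. They exclude that case by a citation, although the noncompactness theorem of \cite{De11} requires the Walker property. For variable Jordan type, \cite[Theorem 2]{BGGV} leaves a triple root of the minimal polynomial as a possibility. Corollary~\ref{osser} rules it out. The local structure of type III SDNE metrics is described in \cite{DGV} in the Walker case and in \cite{De09} in the strictly non-Walker case. Killing fields of self-dual Einstein metrics with nonzero scalar curvature are studied in \cite{CP}.

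The noncompactness proof in \cite{De11} integrates a natural vector field of nonzero constant divergence. Without the Walker property that divergence need not be constant, and the field itself is undefined where the type degenerates. We work instead with the flat affine leaves of the canonical null foliation. An adaptation of Carri\`ere's convexity argument \cite{Ca} shows that, inside a compact manifold, each leaf is covered by a plane, a half-plane or a strip (Section~\ref{leaf}). For constant type, this leads in Section~\ref{cons} to a conflict between polynomial and exponential growth of area. For variable type, Poincar\'e recurrence along the complete lines of the leaves yields additional differential equations. They force curvature to blow up along certain null geodesics, whereas near the edge of a strip those geodesics exist for arbitrarily long times (Sections~\ref{geod}--\ref{walk}).

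Nilpotency cannot be omitted from Theorem~\ref{main}, nor can its conclusion be strengthened to $W^+=0$; see Example~\ref{sharp}. We do not know whether self-duality and constancy of type can be dropped simultaneously.

\section{Preliminaries}\label{prel}

Manifolds are connected and have no boundary, and all objects are of class $C^\infty$ unless described as measurable. We write $d_X$ for the directional derivative, $\alpha\wedge\beta=\alpha\otimes\beta-\beta\otimes\alpha$ for $1$-forms, and $R(X,Y)=\nabla_X\nabla_Y-\nabla_Y\nabla_X-\nabla_{[X,Y]}$ for curvature. The letter $C$ denotes positive constants, which may change from line to line.

The symbol $\sk{\,}{\,}$ always stands for a \emph{skew-symmetric} area form in a plane. For any endomorphism $A$ of the plane,
\begin{equation}\label{trace}
\sk{Ax}{y}+\sk{x}{Ay}=(\tr A)\sk{x}{y}.
\end{equation}

\begin{lemma}\label{recur}
Let $U$ be an open set in a manifold with a volume element, and let $\Vol U<\infty$.
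\begin{enumerate}
\item[(a)] If a vector field on $U$ has divergence at least $\delta$, for a constant $\delta>0$, then the points whose trajectories exist in $U$ for all $t\ge0$ form a set of measure zero.
\item[(b)] If $\Theta_t$ is a volume-preserving measurable flow on a measurable subset of $U$, and $f\circ\Theta_t=f+tf_1$ for measurable functions $f,f_1$, then $f_1=0$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the time $t$ map is injective on the set in question and multiplies its volume by at least $e^{\delta t}$. Assertion (b) follows from Poincar\'e's recurrence theorem applied to the sets $\{|f|\le j\}$, $j=1,2,\dots$
\end{proof}

\section{The structure equations}\label{stru}

In this section $(M,g)$ is an oriented neutral Einstein four-manifold, of scalar curvature $24K$, with $W^+$ of type III everywhere. We do not assume that $W^-=0$. Up to normalization, the forms introduced below are those of \cite[Lemma 5.1]{De09}.

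Locally, $TM=S^+\otimes S^-$ for real plane bundles $S^\pm$ with parallel area forms, and $W^\pm$ acts on the factor $S^\pm$ only (see \cite{DW,PR}). A unimodular frame $o,\iota$ of $S^+$ lets us write tangent vectors as $X=o\otimes NX+\iota\otimes PX$, where $N,P$ are $S^-$-valued $1$-forms. Then $g(X,Y)=\sk{NX}{PY}+\sk{NY}{PX}$, and the self-dual $2$-forms are spanned by
\[
\begin{gathered}
\zeta(X,Y)=\sk{PX}{PY},\qquad \theta(X,Y)=\sk{NX}{NY},\\
\eta(X,Y)=\sk{NX}{PY}-\sk{NY}{PX}.
\end{gathered}
\]
Type III means that the quartic representing $W^+$ has a root of multiplicity exactly three. If $o$ represents that root, $W^+$ is a combination of $\zeta\otimes\eta+\eta\otimes\zeta$, with a nonzero coefficient, and $\zeta\otimes\zeta$. Adding a multiple of $o$ to $\iota$, rescaling the frame and, if necessary, changing the signs of both area forms, we achieve
\begin{equation}\label{weyl}
W^+=\zeta\otimes\eta+\eta\otimes\zeta .
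\end{equation}
The frame is now unique up to an overall sign, and $(W^+)^2$ is a nonzero constant multiple of $\zeta\otimes\zeta$.

We identify $S^-$, via $n\mapsto o\otimes n$, with the \emph{vertical distribution} $\V=o\otimes S^-$, and set $J(o\otimes p)=\iota\otimes p$. The following objects are then globally defined: the splitting $TM=\V\oplus J\V$, the forms $N,P,\zeta,\eta,\theta$, the area form $\sk{\,}{\,}$ in $\V$, and the connection $D$ in $\V$ coming from $S^-$, which preserves $\sk{\,}{\,}$. The letters $n,p$ denote vertical vectors or vector fields. Writing $\nabla o=\alpha\otimes o+\beta\otimes\iota$ and $\nabla\iota=\gamma\otimes o-\alpha\otimes\iota$, we obtain global $1$-forms $\alpha,\beta,\gamma$ with
\begin{equation}\label{conn}
\begin{aligned}
\nabla_Xn&=D_Xn+\alpha(X)n+\beta(X)Jn,\\
\nabla_X(Jp)&=\gamma(X)p+J(D_Xp-\alpha(X)p).
\end{aligned}
\end{equation}
Equivalently, $\nabla N=-\alpha\otimes N-\gamma\otimes P$ and $\nabla P=\alpha\otimes P-\beta\otimes N$, the values of $N,P$ being differentiated with $D$. Hence
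\begin{equation}\label{nzeta}
\begin{gathered}
\nabla\zeta=2\alpha\otimes\zeta-\beta\otimes\eta,\qquad
\nabla\theta=-2\alpha\otimes\theta-\gamma\otimes\eta,\\
\nabla\eta=-2\gamma\otimes\zeta-2\beta\otimes\theta .
\end{gathered}
\end{equation}
We use $\zeta\wedge\theta$ as the volume form. Note that $\eta\wedge\eta=-2\zeta\wedge\theta$, $\zeta\wedge\zeta=\zeta\wedge\eta=0$ and $P\wedge\eta=-N\wedge\zeta$.

The curvature of $g$ is the sum of $W^+$, $W^-$ and the curvature tensor of constant sectional curvature $2K$. By \eqref{weyl}, its $S^+$ component reads
\begin{equation}\label{curv}
\begin{gathered}
d\beta=2\alpha\wedge\beta+2K\zeta,\qquad
d\alpha=\beta\wedge\gamma+\zeta+K\eta,\\
d\gamma=-2\alpha\wedge\gamma+\eta-2K\theta .
\end{gathered}
\end{equation}
Its $S^-$ component is the curvature $R^D$ of $D$. Being anti-self-dual, $R^D$ vanishes on $\V\times\V$ and on $J\V\times J\V$. In addition,
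\begin{equation}\label{rd}
R^D(n,Jp)x=K(\sk{x}{p}n+\sk{x}{n}p)\qquad\text{if }W^-=0 .
\end{equation}

\begin{lemma}\label{abc}
There exist unique sections $a,b,c$ of $\V$ with
\begin{equation}\label{forms}
\alpha=\sk{a}{P}+\sk{N}{b},\qquad \beta=\sk{b}{P},\qquad \gamma=\sk{c}{P}+\tfrac12\sk{N}{a}.
\end{equation}
Set $m=\sk{a}{b}$, $k=\sk{c}{b}$, $Tp=D_{Jp}b$ and $Gp=D_{Jp}a$. Then
\begin{gather}
D_nb=2\alpha(n)b,\qquad \tr T=m+2K,\qquad \tr G=1-2k,\label{db}\\
D_na=(m+3K)n-Tn-2\alpha(n)a,\label{da}\\
D_nc=(\tfrac32-k)n-\tfrac12Gn-3\alpha(n)c-\sk{c}{n}b-\tfrac14\sk{a}{n}a,\label{dc}\\
\dv b=0,\quad \dv a=4K-m,\quad \dv c=\tfrac52-5k,\quad \dv Jb=2K-\tfrac12m.\label{div}
\end{gather}
\end{lemma}

\begin{proof}
Exterior differentiation of \eqref{curv}, combined with \eqref{nzeta}, gives
\[
\beta\wedge\zeta=0,\qquad \alpha\wedge\zeta=\beta\wedge\eta,\qquad
\alpha\wedge\eta=2\gamma\wedge\zeta+\beta\wedge\theta,
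\]
and \eqref{forms} follows since $P\wedge\eta=-N\wedge\zeta$. For any $1$-form $\xi=\sk{x}{P}+\sk{N}{y}$, the expressions for $\nabla N$ and $\nabla P$ yield
\begin{align*}
d\xi(Jp,Jp')&=\bigl(\tr(n\mapsto D_{Jn}x)+\sk{a}{x}+\sk{c}{y}\bigr)\sk{p}{p'},\\
d\xi(n,Jp)&=\sk{D_nx}{p}+\sk{D_{Jp}y}{n}+\alpha(n)\sk{x}{p}+\sk{b}{p}\sk{x}{n}\\
&\qquad-\sk{a}{p}\sk{y}{n}-\tfrac12\sk{a}{n}\sk{y}{p}.
\end{align*}
Compare these with \eqref{curv}. The first formula, for $\xi=\beta$ and $\xi=\alpha$, gives the two traces in \eqref{db}. The second, for $\xi=\beta,\alpha,\gamma$, gives $D_nb=2\alpha(n)b$ and
\begin{gather*}
\sk{D_na}{p}+\sk{Tp}{n}+2\alpha(n)\sk{a}{p}=K\sk{n}{p},\\
\sk{D_nc}{p}+\tfrac12\sk{Gp}{n}+3\alpha(n)\sk{c}{p}+\sk{b}{p}\sk{c}{n}+\tfrac14\sk{a}{n}\sk{a}{p}=\sk{n}{p}.
\end{gather*}
By \eqref{trace}, these are \eqref{da} and \eqref{dc}. Finally, \eqref{conn} and \eqref{forms} show that, for a vertical field $x$, we have $\dv x=\tr(n\mapsto D_nx)$ and $\dv Jx=\tr(p\mapsto D_{Jp}x)-\frac32\sk{a}{x}$. This proves \eqref{div}.
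\end{proof}

The distribution $\V$ is parallel precisely when $b=0$ identically. In that case $K=0$ by \eqref{db}, and $c$ is, up to a constant factor, the field used in \cite[Lemma 9.2]{De11}. We also record that $d\zeta=\alpha\wedge\zeta$ and, by \eqref{conn},
\begin{equation}\label{brack}
[n,Jp]=\gamma(n)p+J(D_np-\alpha(n)p)-D_{Jp}n-\sk{a}{p}n-\sk{b}{p}Jn .
\end{equation}

\begin{lemma}\label{flat}
The distribution $\V$ is integrable, with flat, totally geodesic leaves. The universal covering of any leaf carries a positive affine function $r$ with $\alpha=-d\log r$. The area form $r^{-2}\theta$ of the leaf, the vector field $r^3b$, and the form $r^2\zeta$ are parallel along it.
\end{lemma}

\begin{proof}
As $\beta$ vanishes on $\V$, \eqref{conn} shows that $\V$ is integrable, with totally geodesic leaves, on which $\nabla=D+\alpha$. Both $R^D$ and $d\alpha$ vanish on $\V\times\V$. Thus the leaves are flat, and $r$ exists. By \eqref{forms} and \eqref{db}, $\nabla\alpha=\alpha\otimes\alpha$ on the leaves, that is, $\nabla dr=0$. The last assertion follows from \eqref{nzeta} and \eqref{db}.
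\end{proof}

\section{Vertical leaves in a compact manifold}\label{leaf}

We will repeatedly make the following assumption.
\begin{equation}\label{hyp}
\parbox{0.82\textwidth}{$(M,g)$ is a compact oriented neutral Einstein four-manifold, $W^+$ is nilpotent everywhere, and $U$ is a nonempty connected component of the open set where $(W^+)^2\ne0$.}
\end{equation}
Section~\ref{stru} then applies to $U$, which has finite volume. Fix an auxiliary Riemannian norm $|\cdot|$ on $M$, and let $\|\cdot\|$ be the induced norm on $\V^*$. Choose $\varepsilon>0$ such that geodesics of $g$ with $|\dot x(0)|\le2\varepsilon$ exist for $|t|\le1$, and those with $|\dot x(0)|\le\varepsilon$ satisfy $|\dot x(t)|\le2\varepsilon$ for $|t|\le1$.

The tensor $\zeta\otimes\zeta$ is a constant multiple of $(W^+)^2$, which is continuous on $M$ and vanishes on $\partial U$. Hence $\zeta$ is bounded. For the same reason,
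\begin{equation}\label{exit}
\parbox{0.82\textwidth}{if $\zeta=f(t)\zeta_0(t)$ along a geodesic in $U$, with $\zeta_0$ parallel, then the geodesic can reach $\partial U$ at a time $t_0$ only if $f(t)\to0$ as $t\to t_0$.}
\end{equation}
For vertical geodesics $f=r^{-2}$, with $r$ affine in $t$. They therefore never leave $U$.

The next proof adapts to individual leaves the method of degenerating ellipsoids, due to Carri\`ere \cite{Ca}.

\begin{lemma}\label{shape}
Assume \eqref{hyp}, and let $L$ be the universal covering of a leaf of $\V$. The affine developing map $\dev:L\to\R^2$ is a diffeomorphism onto the plane, an open half-plane, or an open strip between two parallel lines. Every positive affine function $\ell$ on $L$ satisfies
\begin{equation}\label{edge}
\varepsilon\|d\ell\|\le\ell .
\end{equation}
\end{lemma}

\begin{proof}
The exponential map of $L$ is defined on all vectors of length at most $2\varepsilon$, which gives \eqref{edge}. For $x\in L$, let $E_x$ be the image under $\dev\circ\exp_x$ of the disc of radius $\varepsilon$. It is a solid ellipse centered at $\dev x$. If $\sk{e_1}{e_2}=1$, the bivector $e_1\wedge e_2$ is $g$-dual to $\zeta$, and so it is bounded. The $\theta$-areas of our discs thus have a positive lower bound. The Euclidean area form is a constant multiple of $r^{-2}\theta$, and $r$ is an affine function of $\dev x$. Therefore
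\begin{equation}\label{area}
\text{the area of $E_x$ is bounded away from $0$ while $\dev x$ stays bounded.}
\end{equation}

We claim that, if $x_0$ is joined to $y$ and $y$ to $z$ by geodesic segments, then $x_0$ is joined to $z$ by one. This is clear if the three images are collinear, so let them span a triangle $\Delta$. The map $\exp_{x_0}$ provides a lift $\sigma$, with $\dev\circ\,\sigma=\mathrm{Id}$, of an open set star-shaped about $\dev x_0$. The points of the segment $yz$ which can be joined to $x_0$ form a relatively open set containing $y$. If the claim fails, we may thus assume that $z$ is the first point not in this set. Then $\sigma$ is defined on $\Delta$ except for a part of the side from $\dev x_0$ to $\dev z$. It is not defined at $\dev z$, where its value would be $z$ by continuity. Hence the geodesic $x(t)$ from $x_0$ which develops into that side has a finite maximal time $t_0$.

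As $t\to t_0$, the chord of $E_{x(t)}$ along that side shrinks to a point. By \eqref{area}, the height of $E_{x(t)}$ over the line containing the side tends to infinity. For $t$ near $t_0$, some radius of $E_{x(t)}$ consequently enters $\Delta$ and reaches one of the other two sides. Its lift by $\sigma$ is a geodesic segment from $x(t)$ to the broken geodesic $x_0yz$, with initial velocity of length at most $\varepsilon$. Reversing it, we see that $x(t)$ stays in a compact set, namely, the exponential image of the vectors of length at most $2\varepsilon$ based on $x_0yz$. Thus $x(t)$ has an accumulation point as $t\to t_0$. In a convex affine chart about that point the geodesic extends past $t_0$, a contradiction.

Any two points of $L$ are therefore joined by a geodesic segment, so that $\dev$ is injective, with a convex image $\Omega$. If $\Omega\ne\R^2$, choose $q\in\partial\Omega$ and an affine function $\ell$, positive on $\Omega$, with $\ell(q)=0$. As $\dev x\to q$, the oscillation of $\ell$ on $E_x\subset\Omega$ tends to $0$. By \eqref{area}, the central chord of $E_x$ parallel to the line $\ell=0$ has length tending to infinity. The closure of $\Omega$ thus contains a line, and $\Omega$ is a half-plane or a strip.
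\end{proof}

\section{Noncompactness without self-duality}\label{cons}

\begin{theorem}\label{const}
Let $(M,g)$ be an oriented neutral Einstein four-manifold such that $W^+$ is of Petrov type {\rm III} at every point. Then $M$ is not compact.
\end{theorem}

\begin{proof}
Suppose that $M$ is compact, so that \eqref{hyp} holds with $U=M$. The matrix of $1$-forms with the rows $(\alpha,\gamma)$ and $(\beta,-\alpha)$ is a connection in a trivial bundle. The trace of the square of its curvature form is therefore exact. By \eqref{curv}, it equals $-12K^2\zeta\wedge\theta$. Hence $K=0$ (cf.\ \cite{BGGV}), and
\begin{equation}\label{dbeta}
d\beta=2\alpha\wedge\beta .
\end{equation}
Let $Z$ be the zero set of $b$. In the first three steps we assume that $Z\ne\emptyset$ and reach a contradiction.

\smallskip
\emph{Step 1: the orders of the zeros of $b$ are bounded.} Since $D_cb=2kb$, the flow of $c$ multiplies $|b|$ by at most $e^{At}$ in time $t\ge0$, for some constant $A>0$. By \eqref{div}, there is $\delta>0$ such that $\dv c\ge2$ wherever $|b|\le\delta$. For $0<s<\delta$, let the set $\{|b|\le s\}$ flow for the time $A^{-1}\log(\delta/s)$. We obtain
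\[
\Vol\{|b|\le s\}\le(s/\delta)^{2/A}\Vol M .
\]
If $b$ vanishes to order at least $j$ at some point, then, for small $s$, this set contains a ball of radius $s^{1/j}/C$. Thus $j\le2A$.

\smallskip
\emph{Step 2: the leading term of $\beta$.} Let $j\ge1$ be the largest order of a zero of $b$, and let $Z_j$ be the compact set of zeros of order $j$. In a foliation chart for $\V$, choose a function $r>0$ with $\alpha=-d\log r$ on each plaque. By \eqref{dbeta}, $r^2\beta$ is the pullback of a $1$-form $\beta_0$ on the local leaf space. Therefore $Z_j$ is a union of leaves.

At points of $Z_j$, the $j$th derivative of $\beta$ is a nonzero covariant $(j+1)$-tensor $\Phi$ on $TM/\V$. It is totally symmetric, as $d\beta$ vanishes to order at least $j$ by \eqref{dbeta}. On a plaque contained in $Z$, the function $r$ is constant. Hence the components of $\Phi$ in transverse coordinates are constant along plaques. Moreover, if $X$ is projectable and $n$ is vertical, then $\nabla_nX=\nabla_Xn+[n,X]$ is vertical at points of $Z$. It follows that $\Phi$ is parallel along the leaves in $Z_j$. Using $g$, we regard $\Phi$ as a section of the $(j+1)$st symmetric power of $\V$ over $Z_j$.

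\smallskip
\emph{Step 3: growth of area.} On leaves contained in $Z$ the area form $\theta$ is parallel, $\nabla=D$, and $k=0$. By \eqref{db} and \eqref{dc},
\begin{equation}\label{expo}
\text{the flow of $c$ multiplies $\theta$-area on these leaves by $e^{5t/2}$.}
\end{equation}
In particular, none of them is compact. Let $\Lambda\subset Z_j$ be minimal among nonempty compact unions of leaves. The plaques which are not isolated in $\Lambda$ form a closed union of leaves. It is nonempty, since otherwise $\Lambda$ would be a compact leaf, and so it equals $\Lambda$.

Every plaque of $\Lambda$ is thus a limit of others, and we may assume that they approach it in the local leaf space along a limiting direction $X$. The derivatives of $\beta_0$ of order $j-1$ vanish at all of them, which gives $\Phi(X,\cdot,\dots,\cdot)=0$. As $TM/\V$ has rank two, $\Phi=\pm e^{\otimes(j+1)}$ on $\Lambda$ for a vertical vector $e$, unique up to sign. This $e$ is parallel along the leaves, and $|e|$ is bounded above and away from zero.

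Let $L$ be the universal covering of a leaf in $\Lambda$, and choose a parallel field $e'$ on $L$ with $\sk{e}{e'}=1$. Let $e^\perp$ be the vertical vector with $\sk{e}{e^\perp}=1$ which is orthogonal to $e$ for the auxiliary metric. It depends smoothly on $e$, which is parallel and ranges over a compact set of nonzero vertical vectors. Hence $e^\perp$ and $\nabla e^\perp$ are bounded on $L$. Writing $e'=e^\perp+fe$, we see that $df$ is bounded. On an auxiliary ball in $L$ of radius $\rho\ge1$ about a fixed point, we therefore have $|e'|\le C\rho$. The affine coordinates with the differentials $\sk{e}{\cdot}$ and $\sk{e'}{\cdot}$ are then $O(\rho)$ and $O(\rho^2)$ on the ball. Since $\dev$ is injective (Lemma~\ref{shape}), the ball has $\theta$-area $O(\rho^3)$. As $c$ is bounded, this contradicts \eqref{expo}.

\smallskip
\emph{Step 4.} We now know that $b\ne0$ everywhere. Choose a section $n$ of $\V$ with $\alpha(n)=\sk{n}{b}=1$, and set $\omega=\sk{n}{Dn}$. Along the leaves, $Db=2\alpha\otimes b$ and $Dn=-2\alpha\otimes n+\omega\otimes b$. Since $R^D$ and $d\alpha$ vanish on $\V\times\V$, we have $d\omega=-4\alpha\wedge\omega$ on $\V\times\V$. Using $d\zeta=\alpha\wedge\zeta$, we get
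\[
\dv n=\omega(b)-2,\qquad
d(\omega\wedge\zeta)=-3\,\alpha\wedge\omega\wedge\zeta=-3\,\omega(b)\,\theta\wedge\zeta .
\]
Integrating both equalities over $M$ gives $\Vol M=0$, a contradiction.
\end{proof}

\section{Null geodesics transverse to the leaves}\label{geod}

Assume \eqref{hyp}. Given a nonzero vertical vector $e_0$, we may choose $\tau_0\in\R$ so that
\begin{equation}\label{short}
|Je_0+\tau_0e_0|\le C\|\sk{\cdot}{e_0}\|,
\end{equation}
with $C$ independent of $e_0$ and of its base point in $U$. In fact, consider all pairs $(V,\Pi)$ of null planes at a point of $M$, with $V$ self-dual and $\Pi$ anti-self-dual. They form a compact space, and the map $\Pi\to V^*$ induced by $g$ always has rank one. Each covector in its image therefore has a preimage of comparable norm. We apply this to $\V$ and $\Pi=\mathrm{span}\{e_0,Je_0\}$, noting that $g(n,Je_0)=\sk{n}{e_0}$.

Let $x(t)$ be the geodesic with the initial velocity $Je_0+\tau_0e_0$. We call it the geodesic \emph{associated with} $e_0$. Let $I$ be the largest interval about $0$ on which it is defined and lies in $U$, and let $e(t)$, $t\in I$, be the $D$-parallel field with $e(0)=e_0$. By \eqref{conn},
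\begin{equation}\label{velo}
\dot x=\lambda Je+\tau e,\qquad \dot\lambda=\varphi\lambda-\tau\beta(\dot x),\qquad\lambda(0)=1,
\end{equation}
for some functions $\lambda,\tau$, where $\varphi=\alpha(\dot x)$. We say that a vertical vector $e$ is \emph{admissible} if
\[
\sk{b}{e}=\sk{D_ea}{e}=\sk{D_ec}{e}=0 .
\]

\begin{lemma}\label{blow}
On any subinterval of $I$ on which $e(t)$ is admissible, $\varphi=\lambda\sk{a}{e}$ and $\dot\varphi=\varphi^2/2$. If $e(t)$ is admissible for all $t\in I$, then the geodesic never leaves $U$, and
\begin{equation}\label{estim}
|\sk{a}{e_0}|\le C\|\sk{\cdot}{e_0}\|,
\end{equation}
with $C$ independent of $e_0$ and of its base point.
\end{lemma}

\begin{proof}
For admissible $e$ we have $\beta(\dot x)=0$, $\varphi=\lambda\sk{a}{e}$ and, by \eqref{dc}, $\sk{Ge}{e}=-\frac12\sk{a}{e}^2$. Hence
\[
\dot\varphi=\varphi^2+\lambda^2\sk{Ge}{e}+\lambda\tau\sk{D_ea}{e}=\varphi^2/2 .
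\]
If this holds on $I$, then $\varphi=\varphi_0/(1-\varphi_0t/2)$, where $\varphi_0=\sk{a}{e_0}$. By \eqref{nzeta}, $\zeta$ is $(1-\varphi_0t/2)^{-4}$ times a parallel form. According to \eqref{exit}, $I$ is the whole domain of the geodesic, so that it contains every $t$ with $|t|\,|\dot x(0)|\le2\varepsilon$. If $\varphi_0\ne0$, it cannot contain $2/\varphi_0$. Thus $\varepsilon|\varphi_0|\le|\dot x(0)|$, and \eqref{short} yields \eqref{estim}.
\end{proof}

\section{Local identities in the non-Walker case}\label{loca}

In this section $g$ is a type III SDNE metric with $b\ne0$ everywhere. We set $w=Jb$. If a function $f$ has $d_bf=0$, we define $f'$ by $d_nf=f'\alpha(n)$ for all vertical $n$. On each leaf such an $f$ is locally a function of $r$, and $f'=-r\,df/dr$. In particular, $d_bf'=0$.

\begin{lemma}\label{local}
Under these assumptions, the following hold.
\begin{enumerate}
\item[(a)] $d_bd_bm=0$.
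\item[(b)] If $d_bm=0$ identically, then $d_bd_bk=0$.
\item[(c)] If $d_bm=d_bk=0$ identically, then $m'=m+2K$, $Tb=(m+K)b$ and $D_ba=2Kb$, while the $1$-form $Db-KP$ takes values in $\R b$.
\item[(d)] If $m=0$ identically, then $K=0$, $[b,w]=0$, $d_bk=0$ and $k'=\frac32-2k$. In addition, $a=\nu b$ for a function $\nu$ with $d_b\nu=0$ and $d_w(\nu'+3\nu)=-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{brack},
\begin{equation}\label{nw}
[n,w]=\gamma(n)b+\alpha(n)w-D_wn-mn .
\end{equation}
Relations \eqref{db}, \eqref{da} and \eqref{trace} give the first of the equalities
\begin{equation}\label{dm}
\begin{aligned}
d_nm&=K\alpha(n)+\sk{n}{Tb},\\
D_n(Tb)&=3\alpha(n)Tb+\bigl(2\sk{n}{Tb}-(2m+K)\alpha(n)\bigr)b .
\end{aligned}
\end{equation}
To get the second, write $D_nD_wb=D_w(2\sk{n}{b}b)+D_{[n,w]}b+R^D(n,w)b$, and note that the last term equals $-K\alpha(n)b$ by \eqref{rd}. For $n=b$ we find that $d_bm=\sk{b}{Tb}$ and $d_b\sk{b}{Tb}=0$, proving (a).

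Now let $d_bm=0$. Then $Tb=(m+K+z)b$ for a function $z$, and \eqref{dm} becomes
\begin{equation}\label{prime}
m'=m+z+2K,\qquad d_bz=0,\qquad z'=2z .
\end{equation}
As $\tr T=m+2K$, we have
\begin{equation}\label{dbb}
\sk{Db}{b}=(z-K)\beta .
\end{equation}
Evaluate the exterior derivatives of both sides on $(w,Jp)$, using \eqref{curv} and $R^D(w,Jp)=0$. The results are
\[
2\sk{Tp}{Tb}=2(m+K+z)(z-K)\sk{b}{p}\quad\text{and}\quad\bigl(d_wz+2(z-K)(m+K)\bigr)\sk{b}{p}.
\]
Thus
\begin{equation}\label{dwz}
d_wz=2z(z-K).
\end{equation}
By \eqref{nw}, whenever $d_bf=0$ we also have $d_bd_wf=0$ and
\begin{equation}\label{comm}
(d_wf)'=d_w(f')+d_wf+(z+K)f' .
\end{equation}
Since $\sk{Gb}{b}=d_wm-\sk{a}{Tb}$, formula \eqref{dc} gives
\begin{equation}\label{dbk}
-2d_bk=d_wm-m(\tfrac12m+z+K).
\end{equation}
The right-hand side is annihilated by $d_b$, which proves (b).

If also $d_bk=0$, then $d_wm=m(\frac12m+z+K)$. Substituting this, \eqref{prime} and \eqref{dwz} in \eqref{comm} with $f=m$, we obtain $z(m+2K-2z)=0$. On the open set where $z\ne0$ we would have $m+2K=2z$, and so $0=(m+2K-2z)'=-z$. Hence $z=0$, and (c) follows from \eqref{prime}, \eqref{dbb} and \eqref{da}.

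Finally, let $m=0$. By \eqref{prime}, $z=-2K$ is constant, and so $z=K=0$. Now $Tb=0$, while $[b,w]=0$ by \eqref{nw}, and $d_bk=0$ by \eqref{dbk}. Thus (c) applies. Writing $a=\nu b$, we get $d_b\nu=0$ and $Gp=(d_{Jp}\nu)b+\nu Tp\in\R b$. Consequently $d_w\nu=\tr G=1-2k$, and \eqref{dc} yields $k'=\frac32-2k$. Therefore $(d_w\nu)'=-1-2d_w\nu$, and \eqref{comm} with $f=\nu$ completes the proof.
\end{proof}

\section{Reduction to the Walker case}\label{redu}

\begin{proposition}\label{bzero}
If \eqref{hyp} holds and $W^-=0$ on $U$, then $b=0$ on $U$, and $K=0$.
\end{proposition}

\begin{proof}
By \eqref{db}, it suffices to show that the open set $U'\subset U$ where $b\ne0$ is empty. Suppose it is not. It is a union of leaves, on which $r$ is nonconstant. Since $r>0$, Lemma~\ref{shape} identifies the universal covering of each of them with a set $\{r_0<r<r_1\}\subset\R^2$, where $0\le r_0<r_1\le\infty$. The field $b$ is tangent to the lines $r=\mathrm{const}$ and parallel along them. It is therefore complete on $U'$, and it preserves volume by \eqref{div}. Lemma~\ref{recur}(b), combined first with Lemma~\ref{local}(a) and then with Lemma~\ref{local}(b), gives $d_bm=d_bk=0$. Thus Lemma~\ref{local}(c) applies, and all multiples of $b$ are admissible.

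Consider the geodesic associated with $e_0=b$ at a point of $U'$. We claim that $e(t)$ is admissible for all $t\in I$.

First let $K=0$. The line bundle $\R b$ is then $D$-parallel on $U'$. As long as the geodesic is in $U'$, we thus have $b=\rho e$ for a function $\rho$, and $\dot\rho=\varphi\rho$ because $Tb=mb$ and $D_bb=0$. Since $\varphi$ is continuous on $I$, the function $\rho$ cannot tend to zero within $I$. The geodesic remains in $U'$, and the claim follows.

Next let $K\ne0$. At zeros of $b$ we have $\tr T=2K\ne0$, so that $U'$ is dense in $U$. On $U'$ the eigenvalues of $T$ are $K$ and $K+m$. By continuity, $T$ is invertible at every zero of $b$. Hence $b$ is transverse to the zero section. In particular, it assumes all directions in every neighborhood of a zero, and $|b|$ is locally comparable to the distance from the zero set. The form $Db-KP$, which has values in $\R b$ on $U'$, must therefore vanish at the zeros of $b$. It follows that $Db-KP=\psi\otimes b$ on $U$, for a locally bounded $1$-form $\psi$. Along the geodesic, $f=\sk{b}{e}$ satisfies $\dot f=\psi(\dot x)f$, and so $f=0$ on $I$. By \eqref{velo}, $\lambda$ has no zeros. At a zero of $b(x(t))$ we have $D_{\dot x}b=K\lambda e\ne0$, so that such zeros are isolated in $I$. The claim now follows by continuity.

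Since $\sk{\cdot}{b}=-dr/r$ on the leaves, \eqref{estim} and \eqref{edge} give
\begin{equation}\label{mest}
r|m|\le C\min\{r-r_0,\ r_1-r\}.
\end{equation}
By Lemma~\ref{local}(c), $r(m+2K)$ is constant on the covering of each leaf. Letting $r\to r_0$ in \eqref{mest}, we conclude that
\begin{equation}\label{mform}
m=-2K(r-r_0)/r .
\end{equation}

If $K\ne0$, then \eqref{mest} and \eqref{mform} force $r_1=\infty$. Use affine coordinates $r,s$ with $\partial_s=r^3b$. As $d_ar=-rm$ and $\nabla_ba=2Kb$, we have
\[
a=2K(r-r_0)\,\partial_r+(2Ks+h(r))\,\partial_s
\]
for some function $h$ on $(r_0,\infty)$. Thus $a$ is complete on $U'$. However, $\dv(a/K)=4-m/K\ge4$, which contradicts Lemma~\ref{recur}(a).

If $K=0$, then $m=0$ and Lemma~\ref{local}(d) applies. By \eqref{edge}, $\|\sk{\cdot}{b}\|\le1/\varepsilon$. In view of \eqref{short}, all the geodesics considered above exist on one interval $[-t_1,t_1]$, with $t_1>0$. They remain in $U'$. Along them $\varphi=0$ and $\lambda=\rho=1$, so that $\dot x=w+\tau(t)b$. The field $b$ is complete and commutes with $w$. Moving $x(t)$ by its flow for the time $-\int_0^t\tau$, we obtain an integral curve of $w$ defined on $[-t_1,t_1]$. Hence $w$ is complete on $U'$. It preserves volume by \eqref{div}, and the equality $d_w(\nu'+3\nu)=-1$ contradicts Lemma~\ref{recur}(b).
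\end{proof}

\section{Noncompactness with one point of type III}\label{walk}

For the next three lemmas we assume \eqref{hyp}, with $W^-=0$ on $U$. By Proposition~\ref{bzero}, $b=0$ and $K=0$. The connection $D$ is then flat and agrees with $\nabla$ on the leaves, while $\alpha=\sk{a}{P}$ and $d\alpha=\zeta$. Lemma~\ref{abc} reduces to
\begin{equation}\label{wk}
\begin{gathered}
Da=GP,\qquad\tr G=1,\qquad D_nc=Qn,\qquad\tr Q=\tfrac52,\\
\text{where}\quad Qn=\tfrac32n-\tfrac12Gn-\tfrac14\sk{a}{n}a .
\end{gathered}
\end{equation}
If local sections $e,p$ of $\V$ are parallel along the leaves, so is $D_{Jp}e$, since $R^D=0$ and $[n,Jp]$ is vertical by \eqref{brack}. Thus $a$, $G$ and $Q$ are parallel along the leaves, and $c$ is an affine vector field on each leaf.

As $Da\ne0$ everywhere, the zeros of $a$ form a set of measure zero. So do the leaves covered by the whole plane, by Lemma~\ref{recur}(a): on them $c$ is complete, and $\dv c=5/2$. On each of the remaining leaves, the vectors tangent to complete geodesics form a parallel line field, by Lemma~\ref{shape}. We span it by the parallel vector field $v$ such that
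\[
v=a\ \text{ if $a$ lies in that line},\qquad \sk{a}{v}=1\ \text{ otherwise}.
\]
Up to sign, $\sk{\cdot}{v}$ is the differential of a positive affine function with infimum $0$ on the covering of the leaf. By \eqref{edge},
\begin{equation}\label{inf}
\inf\|\sk{\cdot}{v}\|=0\quad\text{on each of these leaves.}
\end{equation}

The field $v$ is defined almost everywhere in $U$. It is Borel measurable, because the vectors tangent to complete geodesics form a $G_\delta$ set. Its flow is complete and preserves volume. To see the latter, split the domain of a time $t$ map into countably many Borel pieces, on each of which it goes from one foliation chart to another and covers a fixed holonomy transformation. Holonomy preserves $\zeta$, which is closed and has kernel $\V$. On plaques the map is a translation, and so it preserves $\theta$. Our assertion is now Fubini's theorem.

\begin{lemma}\label{alter}
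Either $Ga=a/2$ on $U$ and $v=a$ almost everywhere, or $\det Q=0$ on $U$ and $Qv=0$ almost everywhere.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{recur}(b) to the flow of $v$ three times. First, $d_v\sk{c}{v}=\sk{Qv}{v}$ is constant on the leaves. Hence $Qv=qv$ almost everywhere, with $q$ constant on the leaves. The other eigenvalue of $Q$ is $\frac52-q$, so that $(Q-\frac52+q)c=fv$ for a measurable function $f$. We have
\[
d_vf=q(2q-\tfrac52),\qquad d_v\sk{a}{c}=q\sk{a}{v},
\]
and both expressions must vanish almost everywhere. Thus, at almost every point, either $q=0$, or $q=5/4$ and $v=a$. The continuous function $\det Q$ consequently takes only the values $0$ and $25/16$, and is constant on the connected set $U$. By \eqref{wk}, $Qa=5a/4$ amounts to $Ga=a/2$.
\end{proof}

\begin{lemma}\label{first}
The first case of Lemma~{\rm\ref{alter}} cannot occur.
\end{lemma}

\begin{proof}
In this case $G-\frac12$ is traceless and annihilates $a$. Wherever $a\ne0$ we may therefore write
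\begin{equation}\label{gform}
G=\tfrac12+(u+\tfrac13)\sk{a}{\cdot}\,a,\qquad Da=\tfrac12P+(u+\tfrac13)\,\alpha\otimes a,
\end{equation}
with a function $u$ constant along the leaves. The covariant exterior derivative of $P$ is $\alpha\wedge P=-\zeta\otimes a$. Flatness of $D$ thus gives $du\wedge\alpha=-\frac32u\zeta$, and so $d_{Ja}u=-\frac32u$.

Consider the geodesic associated with $e_0=a\ne0$. As long as $a\ne0$ along it, $f=\sk{a}{e}$ satisfies $\dot f=\lambda(u+\frac13)f^2$, and hence $f=0$. It follows that $\varphi=0$, $\lambda=1$ and
\[
a=(1+t/2)\,e,\qquad u=u(0)(1+t/2)^{-3}\qquad\text{for } t\in I,\ t>-2 .
\]
As $\zeta$ is parallel along this part of the geodesic, \eqref{exit} shows that $I$ contains $[-2,0]$ whenever the geodesic is defined there. In that case $G$ remains bounded as $t\to-2$, which by \eqref{gform} requires $u(0)=0$. On a leaf with $v=a$, relations \eqref{inf} and \eqref{short} provide starting points for which the geodesic is defined on $[-2,0]$. Hence $u=0$ almost everywhere, and $G=\frac12+\frac13\sk{a}{\cdot}\,a$ on all of $U$ by continuity.

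For every tangent vector $X$ we now have
\[
(\nabla_X\alpha)(X)=\sk{GPX}{PX}+\alpha(X)^2=\tfrac43\alpha(X)^2 .
\]
Along any geodesic in $U$, the form $\zeta$ is therefore $(1-4\varphi_0t/3)^{-3/2}$ times a parallel form, where $\varphi_0=\alpha(\dot x(0))$. By \eqref{exit}, no geodesic leaves $U$. Since a boundary point could be joined to $U$ by a geodesic, $\partial U$ is empty. Thus $U=M$ is compact, contrary to $\dv c=5/2$.
\end{proof}

\begin{lemma}\label{second}
The second case of Lemma~{\rm\ref{alter}} cannot occur.
\end{lemma}

\begin{proof}
Here $\Ker Q$ is a smooth line bundle, as $\tr Q\ne0$. The open set $U_1\subset U$ where $Qa\ne0$ is a union of leaves. It is nonempty. Otherwise $Ga=3a$, and wherever $a\ne0$ we would have $Da=-2P+\psi\otimes a$ for a $1$-form $\psi$ with $\psi(Ja)=5$. Flatness of $D$ would give $\psi\wedge\alpha=0$, which is impossible, since $\alpha(Ja)=0$ and $\alpha\ne0$.

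On $U_1$, the field $v$ agrees almost everywhere with the smooth section of $\Ker Q$ normalized by $\sk{a}{v}=1$. We use the same symbol for this section. The function $\chi=\sk{c}{v}$ has $d_n\chi=\frac52\sk{n}{v}$, by \eqref{trace}. According to \eqref{brack}, $[v,Jv]+D_{Jv}v$ is a multiple of $v$. Hence
\[
d_v(d_{Jv}\chi)=-\tfrac52\sk{D_{Jv}v}{v}.
\]
The right-hand side is constant along the leaves, so that it vanishes by Lemma~\ref{recur}(b). Thus $\Ker Q$ is $D$-parallel in the directions of $v$ and $Jv$. By \eqref{conn}, these two fields span an integrable distribution on $U_1$ with totally geodesic leaves.

Consider the geodesic associated with $e_0=v$ at a point of $U_1$. While it remains in $U_1$, the vector $e(t)$ lies in $\Ker Q$, and so is admissible. By Lemma~\ref{blow}, $\lambda\sk{a}{e}=(1-t/2)^{-1}$. Thus $\sk{a}{e}$ cannot tend to zero within $I$, and the geodesic remains in $U_1$ for all $t\in I$. Now \eqref{estim} gives $1\le C\|\sk{\cdot}{v}\|$ throughout $U_1$, contradicting \eqref{inf}.
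\end{proof}

\begin{theorem}\label{main}
Let $(M,g)$ be a compact oriented neutral Einstein four-manifold such that $W^+$ is nilpotent at every point. Suppose that $g$ is self-dual or, more generally, that $W^-=0$ wherever $(W^+)^2\ne0$. Then $(W^+)^2=0$ everywhere.
\end{theorem}

\begin{proof}
Otherwise \eqref{hyp} holds for some $U$, on which $W^-=0$. This is impossible by Lemmas~\ref{alter}--\ref{second}.
\end{proof}

A neutral four-manifold is called \emph{Osserman} if the Jacobi operators $R(\cdot,X)X$ have the same eigenvalues for all unit spacelike vectors $X$, at all points. Such a metric is Einstein, and at each point one of $W^\pm$ vanishes. At a point with $W^\mp=0$, the Jacobi operator of a non-null vector $X$, restricted to $X^\perp$, is conjugate to a nonzero multiple of $W^\pm$ plus a multiple of the identity. See \cite{ABBR} and \cite[Section 2]{BGGV}.

\begin{corollary}\label{osser}
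In a compact neutral Osserman four-manifold, no Jacobi operator of a non-null vector has a Jordan block of size three. In particular, if the Jacobi operators are nilpotent, their squares are zero.
\end{corollary}

\begin{proof}
Suppose that such a block occurs. Passing to a double covering, if necessary, we may orient the manifold so that $W^+$ is of type III at the point in question. The restricted Jacobi operators have a single eigenvalue there, and hence everywhere. Being traceless, $W^+$ is then nilpotent at every point. Also, $W^-=0$ wherever $W^+\ne0$. This contradicts Theorem~\ref{main}. The final assertion extends to null vectors by continuity.
\end{proof}

\begin{corollary}\label{analy}
No type {\rm III} SDNE manifold is isometric to an open subset of a compact real-analytic pseudo-Riemannian manifold.
\end{corollary}

In fact, the Einstein condition and the equalities $W^-=0$, $(W^+)^3=0$ would extend analytically to an oriented covering of degree at most two, to which Theorem~\ref{main} applies.

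\begin{example}\label{sharp}
The metrics $2\,dx_1dx_3+2\,dx_2dx_4+f(x_3,x_4)\,dx_3^2$ on the four-torus are Ricci-flat and self-dual, with $(W^+)^2=0$, and are nonflat if $\partial_4^2f$ is not identically zero \cite[Section 4]{BGGV}. Thus one cannot conclude in Theorem~\ref{main} that $W^+=0$.

Without nilpotency, points of type III do occur. Let $h=dx^2+dy^2-dz^2$ on $\R^3/\mathbb{Z}^3$, and choose five pairwise nonproportional null linear forms $\xi_j$ with integer coefficients. For small constants $\epsilon_j$, the function $f=1+\sum_j\epsilon_j(1-\cos2\pi\xi_j)$ is positive, and $*df=dA$ for a $1$-form $A$ on the torus. The neutral version of the Gibbons--Hawking construction \cite{GH,DW} gives a Ricci-flat metric $fh-f^{-1}(ds+A)^2$ on the four-torus, self-dual for one orientation. Over the origin, where $df=0$, the Killing field $\partial_s$ has vanishing covariant derivative. Its Jacobi operator on $\partial_s^\perp$ is therefore a nonzero multiple of the Hessian $4\pi^2\sum_j\epsilon_j\,\xi_j\otimes\xi_j$ of $f$. The five tensors $\xi_j\otimes\xi_j$ span the space of traceless symmetric tensors, so that this Hessian can be chosen of type III.
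\end{example}

\section{Degree of mobility without the Walker property}\label{mobi}

\begin{theorem}\label{mobil}
The degree of mobility of a type {\rm III} SDNE manifold is at most $3$ at every point. In particular, no such manifold is locally homogeneous.
\end{theorem}

\begin{proof}
Suppose that a connected open set carries four linearly independent Killing fields. If $b=0$ identically on it, the metric has the Walker property there, and \cite[Theorem 13.1]{De11}, quoted in the Introduction, gives a contradiction. We may therefore shrink the set so that $b\ne0$ everywhere. The flows of Killing fields preserve all the objects of Section~\ref{stru}.

Let a nonzero Killing field vanish at a point. Its linearization there commutes with $J$, and acts on $\V$ as a nonzero endomorphism annihilating $a,b$ and $c$. Hence $m=k=0$ at that point. By Lemma~\ref{local}(d), this cannot happen at all points of an open set. On some smaller connected open set our four Killing fields thus span the tangent bundle, and all scalar invariants are constant.

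Lemma~\ref{local}(c) now gives $m=-2K$. Here $K\ne0$, for otherwise the invariant $\nu'+3\nu$ of Lemma~\ref{local}(d) would be nonconstant. Hence $a,b$ form a frame of $\V$, in which $c$, $T$ and $G$ have constant components. By Lemma~\ref{local}(c),
\[
Tb=-Kb,\qquad Ta=Ka+\kappa b,\qquad D_bc=(k/m)D_ba=-kb
\]
for a constant $\kappa$. Formula \eqref{dc} with $n=b$ yields $Gb=Ka+(3-2k)b$. As $\tr G=1-2k$, we obtain $\sk{Ga}{b}=-2m=4K$. The equality $0=d_{Ja}m=\sk{Ga}{b}+\sk{a}{Ta}$ then shows that $\kappa=2$.

By \eqref{db}, \eqref{da} and \eqref{brack}, we have $D_ab=-4Kb$, $D_aa=4Ka-2b$ and $[a,Ja]=JD_aa-Ga$. Consequently,
\[
D_aD_{Ja}b=4K^2a-10Kb,\quad D_{Ja}D_ab=-4K^2a-8Kb,\quad D_{[a,Ja]}b=4K^2a+2Kb .
\]
Thus $R^D(a,Ja)b=4K^2a-4Kb$, whereas \eqref{rd} requires the value $4K^2a$. This contradicts $K\ne0$.
\end{proof}

The bound is attained by the Walker metrics of \cite[Examples 16.1 and 16.2]{De11}.

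\end{document}
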